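\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\UV}{\mathscr{U}(V)}
\newcommand{\Oo}{\mathscr{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Wb}{W^{\bullet}}
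\newcommand{\nod}{{(C,P_\bullet)}}
\newcommand{\nor}{{(\Ct,P_\bullet\cup Q_\pm)}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{Image}

\begin{document}
\title{Factorization presentations from residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damiolini, Gibney and Krashen showed that, for a $C_1$-cofinite vertex operator algebra, each resolution of Zhu's algebra by factorizable bimodules presents the coinvariants on a nodal curve in terms of coinvariants on its normalization. We give a short proof, in which $C_1$-cofiniteness plays no role. The one substantial step carries the module axioms from the marked points to the branches of the node. When a single rational function is the coordinate at all of these points, this step reduces to the strong residue theorem and finite-dimensional linear algebra.
\end{abstract}

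\maketitle

Modules over a vertex operator algebra $V$, placed at the marked points of a stable curve, define a vector space of coinvariants. Factorization computes this space on a nodal curve from the normalization. It was established for affine Lie algebras in \cite{TUY}, and for rational, $C_2$-cofinite $V$ in \cite{NT} (in genus zero) and \cite{DGT}. Damiolini, Gibney and Krashen found a form of it that needs no semisimplicity \cite[Theorem 3.2]{DGK1}. The purpose of this note is to give a simpler proof of their result, stated below as Theorem \ref{thm:main}.

\smallskip
Some notation is needed to explain the argument (see \S\ref{sec:prelim}). Let $(C,P_\bullet)$ have one node, with preimages $Q_\pm$ in the normalization $\Ct$, and let $\Wb$ be the tensor product of the modules at the points $P_i$. A bimodule $E$ over Zhu's algebra $A=A(V)$ induces a module $\Phi(E)$, which can be placed at the pair $Q_\pm$. The theorem follows by right exactness from the isomorphism
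\begin{equation}\label{eq:intro}
[\Wb]_\nod\cong[\Wb\otimes\Phi(A)]_\nor .
\end{equation}

To prove \eqref{eq:intro}, we consider the space $H$ of linear functionals on $\Wb$ that are killed by all elements of the chiral Lie algebra vanishing to high order at $Q_\pm$. The modes of $V$ at $Q_\pm$ act on $H$ by continuity. If these actions satisfy the axioms of a weak $V$-module, then the vectors killed by all modes of negative degree form an $A$-bimodule. Both sides of \eqref{eq:intro} then have the same dual, the center of this bimodule.

So the work lies in checking the module axioms (Proposition \ref{prop:weak}). We choose one rational function $z$ as the coordinate at every $P_i$ and at $Q_\pm$. The factor $(x-y)^N$ in the locality axiom is then built from global functions, and after multiplication by it a two-point function is a \emph{finite} sum of products $f(x)g(y)$ of rational functions. As $d/dz$ preserves rational functions, the failure of associativity is measured by a rational function on $\Ct$. Its expansion at each $P_i$ is zero, so its expansion at $Q_\pm$ is zero.

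\smallskip
There are several earlier proofs of \eqref{eq:intro}. The one in \cite{DGK1} compares two kernels, using the standard complex of $A$ and an induction on monomials. It rests on \cite[Proposition 6.2.1]{DGT}, where $C_1$-cofiniteness enters through the spanning sets of \cite{KarelLi}. Another version is \cite[Lemma 4.4.4]{DGK2}, and Griffin removed the assumptions of $C_1$-cofiniteness and CFT type \cite[Theorem 8.4]{Griffin}.

Two approaches are closest to the present one. Gibney and Krashen \cite{GK} derive \eqref{eq:intro} from a general insertion theorem. They first prove an isomorphism for an induced Lie algebra module, then show that imposing the vacuum and Borcherds identities does not change its coinvariants (their Theorem B), and finally identify the resulting cyclic module by a calculation of coinvariants on $\mathbb P^1$. Gui \cite{Gui} and Gui--Zhang \cite{GZ} work with a dual fusion product, which is the model for our $H$ and has antecedents in \cite{KL,HL,LiReg}. They obtain its module structure analytically, by propagation, and Gui uses it to prove factorization for rational, $C_2$-cofinite $V$.

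Thus neither the space $H$ nor the statement of Proposition \ref{prop:weak} is new; the latter also follows from \cite[Theorem B]{GK}. The use of residues to continue correlation functions is standard as well \cite{TUY,FBZ}. What we offer is an elementary proof of the proposition and a direct passage from it to the theorem. We need no spanning sets, propagation or convergence argument. The first and third stages of \cite{GK} are also avoided: no induced Lie algebra modules are compared, and $\Phi(A)$ enters only through its grading and its universal property. Our descriptions of \cite{GK,Gui,GZ} follow their introductions. We have not compared the proofs line by line, and claim no priority for individual steps they may share with ours.

\smallskip
\noindent\emph{Plan of paper:} Definitions and the standard facts we quote are collected in \S\ref{sec:prelim}. The module $H$ is constructed in \S\ref{sec:H}, and Theorem \ref{thm:main} is proved in \S\ref{sec:main}. In \S\ref{sec:cons} we obtain \cite[Proposition 6.2.1]{DGT} as a by-product.

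\section{Preliminaries}\label{sec:prelim}

The ground field is $\CC$, and $X^*$ is the full linear dual of a vector space $X$.

\subsection{Vertex operator algebras and their modules}
Let $V=\bigoplus_{k\in\NN}V_k$ be a vertex operator algebra, with $\dim V_k<\infty$, vacuum $\mathbf 1$ and conformal vector $\omega$. A \emph{weak $V$-module} is a vector space with fields $Y(a,x)$, linear in $a\in V$, that satisfy $Y(\mathbf 1,x)=\mathrm{id}$ and the Jacobi identity. By a \emph{$V$-module} we mean an $\NN$-graded weak module. This includes the modules of \cite{DGK1}.

The Lie algebra of modes is $\LL=(V\otimes\CC(\!(t)\!))/\im\nabla$, where $\nabla=L_{-1}+\partial_t$. Writing $a_{[i]}$ for the class of $a\otimes t^i$, its bracket is
\[
[a_{[i]},b_{[j]}]=\sum_{k\ge0}\binom ik(a_{(k)}b)_{[i+j-k]} .
\]
For homogeneous $a$, the mode $a_{[i]}$ has degree $\deg a-i-1$. We set $o(a)=a_{[\deg a-1]}$ and extend $o$ linearly. For $d\in\ZZ$, let $\LL_{\le d}$ be the image of $\bigoplus_kV_k\otimes t^{k-1-d}\CC[[t]]$. These subspaces exhaust $\LL$, and
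\[
[\LL_{\le d},\LL_{\le e}]\subset\LL_{\le d+e},\qquad \LL_{\le0}=o(V)\oplus\LL_{<0},\quad\text{where }\LL_{<0}=\LL_{\le-1}.
\]
Put $\DD=\LL\oplus\LL$ and $\DD_{\le d}=\LL_{\le d}\oplus\LL_{\le d}$, labeling the summands by $+$ and $-$. A module over $\LL$ or $\DD$ is \emph{smooth} if each vector is killed by some step of the filtration. Every $V$-module is a smooth $\LL$-module.

On a smooth $\LL$-module $M$, the series $Y(a,x)=\sum_ia_{[i]}x^{-i-1}$ is a field, and $a\otimes f$ acts as $\Res_xf(x)Y(a,x)$. Given $a,b\in V$, fix $N\ge0$ with $a_{(j)}b=0$ for $j\ge N$. The formula for the bracket gives locality:
\begin{equation}\label{eq:local}
(x-y)^NY(a,x)Y(b,y)=(x-y)^NY(b,y)Y(a,x).
\end{equation}
Applied to a vector, the left side has powers of $y$ bounded below, and the right side has powers of $x$ bounded below. So one may set $x=y$ in this series and in its derivatives. We use the following known form of the module axioms (compare \cite{LiLocal,BK}).

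\begin{lem}\label{lem:criterion}
A smooth $\LL$-module $M$ is a weak $V$-module if and only if $Y(\mathbf 1,x)=\mathrm{id}$ and, for all $a,b\in V$ and $k\ge0$,
\begin{equation}\label{eq:assoc}
\frac1{k!}\,\partial_x^k\Big((x-y)^NY(a,x)Y(b,y)\Big)\Big|_{x=y}=Y(a_{(N-1-k)}b,y).
\end{equation}
\end{lem}

\begin{proof}
Given locality, the Jacobi identity is equivalent to weak associativity \cite[\S\S4.2--4.4]{LL}: for $a\in V$ and $m\in M$ there is an $l\ge0$ such that, for all $b$,
\[
(u+y)^lY(a,u+y)Y(b,y)m=(u+y)^lY(Y(a,u)b,y)m .
\]
As usual, binomials are expanded in nonnegative powers of the second summand. We may enlarge $l$ so that $x^lY(a,x)m\in M[[x]]$. Let $G(x,y)$ be the series \eqref{eq:local} applied to $m$. Since $x^lG$ has no negative powers of $x$, the substitutions $x=u+y$ and $x=y+u$ agree on it. After multiplication by $u^N$, weak associativity therefore reads
\[
(y+u)^lG(y+u,y)=(y+u)^lu^NY(Y(a,u)b,y)m\quad\text{in }M(\!(y)\!)[[u]].
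\]
Cancel the unit $(y+u)^l$ and compare coefficients of $u^k$.
\end{proof}

\subsection{Zhu's algebra and the functors \texorpdfstring{$\Mc$ and $\Phi$}{M and Phi}}\label{sec:zhu}
We recall the following from \cite{Zhu} and \cite{DLM}. Zhu's algebra $A=A(V)$ is a quotient of the vector space $V$. It is associative and unital, the class of $\omega$ is central, and the involution $\theta=e^{L_1}(-1)^{L_0}$ of $V$ induces an anti-automorphism of $A$. In any weak $V$-module, the vectors killed by all modes of negative degree form an $A$-module, with $a$ acting by $o(a)$. In the other direction, a left $A$-module $X_0$ is an $\LL_{\le0}$-module on which $\LL_{<0}$ acts by zero and $o(a)$ by $a$. Inducing to $\LL$, and imposing the vacuum and Jacobi identities, gives the generalized Verma module $\Mc(X_0)$. It is a $V$-module generated by its degree zero part, which is $X_0$.

Now let $E$ be an $A$-bimodule. Let $\DD_{<0}$ act on $E$ by zero, and $(o(a),o(b))$ by $e\mapsto ae+e\theta(b)$. Inducing from $\DD_{\le0}$ to $\DD$, and imposing the vacuum and Jacobi identities for each summand, gives an $\NN^2$-graded smooth $\DD$-module $\Phi(E)$. These identities are the defining relations of the enveloping algebra $\UV$, so this is the module $\UV^{\otimes2}\otimes_{\UV_{\le0}^{\otimes2}}E$ of \cite[\S2.1]{DGK1}. For a left module $X_0$ and a right module $Y_0$, the construction takes place in each factor separately, so
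\begin{equation}\label{eq:product}
\Phi(X_0\otimes Y_0)=\Mc(X_0)\otimes\Mc(Y_0^\theta),
\end{equation}
where $Y_0^\theta$ is $Y_0$ made into a left module by $\theta$.

For a smooth $\DD$-module $M$, let $T(M)$ be the subspace killed by $\DD_{<0}$. \emph{Suppose that $M$ is a weak $V$-module for each summand of $\DD$.} Then $T(M)$ is an $A$-bimodule, with $a\cdot m\cdot b=o_+(a)\,o_-(\theta b)\,m$. By the construction of $\Phi$, restriction to $E$ is a natural isomorphism
\begin{equation}\label{eq:adjoint}
\Hom_\DD(\Phi(E),M)=\Hom_{A\text{-}A}(E,T(M)).
\end{equation}

\subsection{The chiral Lie algebra and coinvariants}\label{sec:chiral}
Our setting is that of \cite[\S3]{DGK1}. Fix a stable pointed curve $(C,P_\bullet)$ with one node, such that $C\setminus P_\bullet$ is affine. Let $Q_\pm\in\Ct$ be the points of the normalization over the node. Then $\Ct\setminus P_\bullet$ is affine, so every component of $\Ct$ contains some $P_i$. Put
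\[
S=\{P_1,\dots,P_n,Q_+,Q_-\},\qquad U=\Ct\setminus S.
\]
Fix a formal coordinate $t_p$ at each $p\in S$ and a $V$-module $W^i$ at each $P_i$, and write $\Wb=\bigotimes_iW^i$.

The vertex algebra bundle $\Vc$ on $\Ct$ is a union of vector bundles $\Vc_{\le k}$, with fiber $\bigoplus_{j\le k}V_j$. A formal or \'etale coordinate trivializes these bundles, compatibly with restriction to formal discs \cite[\S6.5]{FBZ}. The chiral Lie algebra is
\[
\g=H^0(U,\Vc\otimes\Omega_{\Ct})/\nabla H^0(U,\Vc),
\]
and expansion at $p\in S$ is a Lie algebra map $\g\to\LL$, $\sigma\mapsto\sigma_p$ (see \cite[\S3]{DGT}). Thus $\g$ acts on $\Wb$ through the $\sigma_{P_i}$, and on any $\DD$-module through $\sigma_Q=(\sigma_{Q_+},\sigma_{Q_-})$.

Let $\g_{\le d}$ be the preimage of $\DD_{\le d}$ under $\sigma\mapsto\sigma_Q$. As $\Ct\setminus P_\bullet$ is affine, the Laurent expansions at $Q_\pm$ of a section of $\Vc_{\le k}\otimes\Omega_{\Ct}$ over $U$ can be prescribed to any finite order. Hence
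\begin{equation}\label{eq:dense}
\g/\g_{\le d}\cong\DD/\DD_{\le d}\qquad\text{for all }d\in\ZZ.
\end{equation}

For the nodal curve we use the same description of the chiral Lie algebra as \cite[\S1.7]{DGK1}, which comes from \cite[\S3]{DGT}. It acts on $\Wb$ through its image in $\g$, the coordinate-independent subalgebra
\begin{equation}\label{eq:nodal}
\h=\big\{\sigma\in\g\ :\ \sigma_Q\equiv\big(o(a),-o(\theta a)\big)\bmod\DD_{<0}\ \text{ for some }a\in V\big\}.
\end{equation}
For a smooth $\DD$-module $X$ and an $A$-bimodule $E$, we write
\begin{gather*}
[\Wb]_\nod=\Wb/\h\Wb,\qquad [\Wb\otimes X]_\nor=(\Wb\otimes X)/\g(\Wb\otimes X),\\
\VV(E)=[\Wb\otimes\Phi(E)]_\nor .
\end{gather*}

\subsection{Coordinates and residues}\label{sec:res}
Coinvariants depend only on the $1$-jets of the coordinates. Precisely, if $t'_p\equiv t_p\bmod t_p^2$, there is a series $\ell=\sum_{j\ge1}c_jL_j$, depending only on the two coordinates, such that on every $V$-module the expansion of $\sigma$ in $t'_p$ acts as $e^{\ell}\sigma_pe^{-\ell}$. This is Huang's change of coordinates formula (\cite{Huang}, \cite[\S\S6.5, 7.3]{FBZ}). The operators $e^\ell$ therefore identify the coinvariants for the two choices. On $\Phi(E)$ they are natural in $E$ and fix the image of $E$ pointwise.

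Choose a rational function $z$ on $\Ct$ with $z\equiv t_p\bmod t_p^2$ for all $p\in S$. By the preceding paragraph \emph{we may, and do, take $z$ as the coordinate at every point of $S$.}

For a rational function $f$ on $\Ct$, let $f_p\in\CC(\!(x)\!)$ be its expansion at $p$ in the coordinate $x=z$, and similarly for differentials. Call a family $(F_p)_{p\in S}$ of Laurent series \emph{rational} if it equals $(f_p)_{p\in S}$ for some $f$. We use three facts.
\begin{enumerate}
\item[(R1)] Rational families are closed under linear combinations, products and differentiation. The last holds because $\partial_xf_p=(df/dz)_p$ for every $p$.
\item[(R2)] A rational family with $F_{P_i}=0$ for all $i$ is zero, because every component of $\Ct$ contains some $P_i$.
\item[(R3)] Let $D$ be a divisor supported in $U$. If $\sum_{p\in S}\Res(F_p\,\mu_p)=0$ for all $\mu\in H^0(U,\Omega_{\Ct}(-D))$, then $(F_p)$ is the family of expansions of some $f\in H^0(U,\Oo(D))$.
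\end{enumerate}
Fact (R3) is the strong residue theorem (see \cite[\S9.2]{FBZ}). It is a restatement of Serre duality: if every $F_p$ has a pole of order at most $r$, then $(F_p)$ defines an element of $H^1(\Ct,\Omega_{\Ct}(-D-rS))^*=H^0(\Ct,\Oo(D+rS))$.

\section{Weak modules from functionals on \texorpdfstring{$\Wb$}{W}}\label{sec:H}

Here we construct the module $H$ and verify the module axioms for it. The Lie algebra $\g$ acts on $(\Wb)^*$ by $(\sigma h)(w)=-h(\sigma w)$.

\begin{defn}
Let $H$ be the space of those $h\in(\Wb)^*$ that are killed by $\g_{\le-d}$ for some $d\ge0$.
\end{defn}

\begin{lem}\label{lem:H}
The space $H$ is a smooth $\DD$-module, with $\sigma_Qh=\sigma h$ for $\sigma\in\g$. For every smooth $\DD$-module $X$ there is a natural isomorphism
\[
\big([\Wb\otimes X]_\nor\big)^*=\Hom_\DD(X,H).
\]
\end{lem}

\begin{proof}
Suppose that $\g_{\le-d}$ kills $h$. If $\sigma\in\g_{\le e}$ with $e\ge0$, then $[\g_{\le-d-e},\sigma]\subset\g_{\le-d}$, so $\g_{\le-d-e}$ kills $\sigma h$. Thus $H$ is a $\g$-submodule. For $\xi\in\DD$, use \eqref{eq:dense} to choose $\sigma$ with $\sigma_Q\equiv\xi\bmod\DD_{\le-d}$, and set $\xi h=\sigma h$. This does not depend on $\sigma$ or $d$, and $\DD_{\le-d}$ kills $h$. Given $\xi,\xi'\in\DD_{\le e}$, choose $\sigma,\sigma'$ approximating them modulo $\DD_{\le-d-e}$. Then $\xi\xi'h-\xi'\xi h=[\sigma,\sigma']h=[\xi,\xi']h$, so we have an action.

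The dual of the space of coinvariants is $\Hom_\g(X,(\Wb)^*)$. Since $X$ is smooth, any such map lands in $H$, and by \eqref{eq:dense} it is $\DD$-linear. Conversely, a $\DD$-linear map is $\g$-linear.
\end{proof}

\begin{prop}\label{prop:weak}
Each summand of $\DD$ makes $H$ a weak $V$-module.
\end{prop}

\begin{proof}
Let $M=\Wb\otimes H$, with the functional $\langle w\otimes h\rangle=h(w)$. This functional vanishes on $\g M$. Each $p\in S$ gives a smooth action of $\LL$ on $M$, with fields $Y_p(a,x)$, and the actions at different points commute.

\medskip\noindent
\textbf{Step (A)} \emph{One-point functions are rational.}
In the trivialization given by $z$, a vector $a\in V$ defines a rational section of $\Vc$. Let $D_a$ be an effective divisor on $U$ bounding its poles. For $\mu\in H^0(U,\Omega_{\Ct}(-D_a))$, the section $a\otimes\mu$ is regular on $U$, and so defines an element of $\g$. Hence
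\[
\sum_{p\in S}\Res\big(\langle Y_p(a,x)m\rangle\,\mu_p\big)=0\qquad\text{for all }m\in M.
\]
By (R3), the series $\langle Y_p(a,x)m\rangle$ are the expansions of a function in $H^0(U,\Oo(D_a))$. Note that $D_a$ does not depend on $m$.

\medskip\noindent
\textbf{Step (B)} \emph{The variables in a two-point function separate.}
Fix $a,b\in V$ and $m\in M$, and let $N$ be as in \eqref{eq:local}. For all $p,q\in S$, equal or not, we may put
\begin{equation}\label{eq:G}
\begin{split}
G_{pq}(x,y)&=(x-y)^N\langle Y_p(a,x)Y_q(b,y)m\rangle\\
&=(x-y)^N\langle Y_q(b,y)Y_p(a,x)m\rangle .
\end{split}
\end{equation}
The two expressions together show that, for some $r$, every $G_{pq}$ lies in $(xy)^{-r}\CC[[x,y]]$.

Fix $q$ and $j$. By the first expression, the coefficient of $y^j$ in $G_{pq}$ has the form $\sum_{i=0}^Nx^i\langle Y_p(a,x)m_i\rangle$, with $m_i\in M$ independent of $p$. By Step (A), as $p$ varies these coefficients are the expansions of a function in
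\[
\Gamma=H^0\big(\Ct,\Oo(D_a+N(z)_\infty+rS)\big),
\]
where $(z)_\infty$ is the polar divisor of $z$. The space $\Gamma$ is finite dimensional and independent of $q$ and $j$. Choosing a basis $f^1,\dots,f^s$ of $\Gamma$, we obtain series $g^\nu_q\in\CC(\!(y)\!)$ with
\begin{equation}\label{eq:separate}
G_{pq}(x,y)=\sum_{\nu=1}^sf^\nu_p(x)\,g^\nu_q(y)\qquad\text{for all }p,q\in S.
\end{equation}

The families $(g^\nu_q)_{q\in S}$ are rational too. Indeed, the functionals ``coefficient of $x^i$ at $p$'' separate the elements of $\Gamma$, so they span $\Gamma^*$. Express the basis dual to $f^1,\dots,f^s$ in terms of them. This writes $(g^\nu_q)_q$ as a finite linear combination of the families
\[
\big(\text{coefficient of $x^i$ in }G_{pq}\big)_{q\in S},\qquad p\in S,\ i\in\ZZ.
\]
Each of these is rational, by the second expression in \eqref{eq:G} and Step (A) for $b$.

\medskip\noindent
\textbf{Step (C)} \emph{The axioms pass from $P_\bullet$ to $Q_\pm$.}
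Fix $k\ge0$, and let $R_p(y)$ be the left side of \eqref{eq:assoc} minus the right side, for the fields $Y_p$. By \eqref{eq:separate},
\[
\langle R_p(y)m\rangle=\frac1{k!}\sum_{\nu=1}^s(\partial^kf^\nu_p)(y)\,g^\nu_p(y)-\langle Y_p(a_{(N-1-k)}b,y)m\rangle .
\]
This family is rational, by (R1) and Steps (A) and (B). It vanishes at each $P_i$, by Lemma \ref{lem:criterion} applied to $W^i$. By (R2), it vanishes at $Q_\pm$. For $m=w\otimes h$ this says that $\big(R_{Q_\pm}(y)h\big)(w)=0$. As $w$ and $h$ are arbitrary, $R_{Q_\pm}(y)=0$ on $H$.

In the same way, the family $\langle Y_p(\mathbf 1,x)m\rangle-\langle m\rangle$ is rational and vanishes at each $P_i$, so $Y_{Q_\pm}(\mathbf 1,x)=\mathrm{id}$ on $H$. Lemma \ref{lem:criterion} completes the proof.
\end{proof}

By Proposition \ref{prop:weak}, we may take $M=H$ in \eqref{eq:adjoint}. So $T(H)$ is an $A$-bimodule, and with Lemma \ref{lem:H} we get an isomorphism, natural in the bimodule $E$,
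\begin{equation}\label{eq:represent}
\VV(E)^*=\Hom_{A\text{-}A}(E,T(H)).
\end{equation}
It sends a functional $\phi$ to the map $e\mapsto\phi(\,\cdot\otimes e)$.

\section{Factorization presentations}\label{sec:main}

We keep the curve and the modules $W^i$ of \S\ref{sec:chiral}. The following terminology is from \cite[Definition 3.1]{DGK1}.

\begin{defn}
An $A$-bimodule is \emph{factorizable} if it is a finite direct sum $\bigoplus(X_0\otimes Y_0)$, where each $X_0$ is a left and each $Y_0$ a right $A$-module. A \emph{factorization resolution} is a bimodule resolution whose terms are all factorizable.
\end{defn}

\begin{thm}\label{thm:main}
Let $V$ be an $\NN$-graded vertex operator algebra, for instance a $C_1$-cofinite one of CFT type.
\begin{enumerate}
\item The bimodule $A=A(V)$ admits a factorization resolution.
\item Every factorization resolution $\cdots\xrightarrow{\alpha}\bigoplus(X_0\otimes Y_0)\to A\to0$ gives a \emph{factorization presentation}
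\begin{equation}\label{eq:presentation}
[\Wb]_\nod\cong\frac{\bigoplus[\Wb\otimes\Phi(X_0\otimes Y_0)]_\nor}{\im(\VV(\alpha))}.
\end{equation}
\item If $V$ is $C_2$-cofinite, the resolution can be chosen so that the numerator of \eqref{eq:presentation} is a finite sum $\bigoplus_i[\Wb\otimes X^i\otimes Y^i]_\nor$, where the $X^i$ and $Y^i$ are indecomposable $V$-modules and the $X^i$ are pairwise non-isomorphic. These modules are finitely generated, with finite-dimensional graded pieces.
\end{enumerate}
\end{thm}

We first establish \eqref{eq:intro}.

\begin{prop}\label{prop:node}
The map $\iota\colon\Wb\to\VV(A)$, $w\mapsto[w\otimes1]$, induces an isomorphism $[\Wb]_\nod\cong\VV(A)$.
\end{prop}

\begin{proof}
Under \eqref{eq:represent}, the transpose $\iota^*$ evaluates a bimodule map $A\to T(H)$ at $1$. So $\iota^*$ is injective, and its image is the center
\[
Z=\{h\in T(H)\ :\ a\cdot h=h\cdot a\text{ for all }a\in A\}.
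\]
By the definition of the action of $\DD$, the space $T(H)$ consists of the functionals killed by $\g_{<0}$, and $\g_{<0}\subset\h$. An element $\sigma\in\h$ as in \eqref{eq:nodal} acts on $h\in T(H)$ by
\[
\sigma h=o_+(a)h-o_-(\theta a)h=a\cdot h-h\cdot a,
\]
and by \eqref{eq:dense} every $a\in V$ occurs. Hence $Z$ is the annihilator of $\h\Wb$ in $(\Wb)^*$. It follows that $\iota$ is surjective, with kernel $\h\Wb$.
\end{proof}

\begin{remark}
The same proof applies to a curve with $\delta$ nodes for which $C\setminus P_\bullet$ is affine. One takes $2\delta$ summands in $\DD$ and bimodules over $A^{\otimes\delta}$, and the module inserted on the normalization is $\Phi(A)^{\otimes\delta}$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}
(1) For any vector space $F$, the free bimodule $A\otimes(F\otimes A)$ is factorizable. So any free resolution of $A$ will do.

(2) By \eqref{eq:represent}, the functor $\VV$ preserves finite direct sums and cokernels. Thus $\VV(A)$ is the right side of \eqref{eq:presentation}. By Proposition \ref{prop:node}, it is also the left side.

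(3) For $C_2$-cofinite $V$, the algebra $A$ is finite dimensional, and $\Mc$ takes finite-dimensional $A$-modules to $V$-modules with finite-dimensional graded pieces (see \cite{GN,KarelLi,Miy}). Choose primitive idempotents $e_1,\dots,e_l$ such that the $Ae_i$ represent the isomorphism classes of indecomposable projective left modules. The ideal $Ae_iA$ contains the image of every homomorphism $Ae_i\to A$, and $A$ is a direct sum of copies of the $Ae_i$. So multiplication
\[
\bigoplus_{i=1}^lAe_i\otimes e_iA\longrightarrow A
\]
is onto. Continue it by a free resolution of its kernel. By \eqref{eq:product}, the numerator of \eqref{eq:presentation} has the stated form, with $X^i=\Mc(Ae_i)$ and $Y^i=\Mc((e_iA)^\theta)$.

Let $X_0$ be any of the indecomposable modules $Ae_i$ or $(e_iA)^\theta$. The central element $\omega$ has a single eigenvalue $\lambda$ on $X_0$, so the degree $d$ part of $\Mc(X_0)$ is the generalized eigenspace of $L_0$ for $\lambda+d$. An idempotent endomorphism of $\Mc(X_0)$ therefore preserves $X_0$, where it is $0$ or $1$. As $X_0$ generates $\Mc(X_0)$, the endomorphism is $0$ or $1$, and $\Mc(X_0)$ is indecomposable. Finally, $Ae_i$ is recovered from $X^i$ as its lowest generalized eigenspace, so the $X^i$ are pairwise non-isomorphic. \qed

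\section{Consequences}\label{sec:cons}

All the terms of a factorization presentation can be computed from one space, $B=\Wb/\g_{<0}\Wb$. Write $A^e=A\otimes A^{\mathrm{op}}$.

\begin{cor}
The space $B$ is an $A$-bimodule, and $\VV(E)\cong B\otimes_{A^e}E$, naturally in $E$. In particular,
\[
[\Wb]_\nod\cong B/[A,B]\qquad\text{and}\qquad\VV(X_0\otimes Y_0)\cong Y_0\otimes_AB\otimes_AX_0 .
\]
\end{cor}

\begin{proof}
We have $B^*=T(H)$. As $\g_{<0}$ is an ideal of $\g_{\le0}$, each operator $o_\pm(a)$ on $B^*$ is the transpose of an operator on $B$. These operators make $B$ a bimodule, with $(a\cdot h\cdot b)(\beta)=h(b\cdot\beta\cdot a)$ for $\beta\in B$. By \eqref{eq:represent}, the transpose of the natural map $\Wb\otimes E\to\VV(E)$ is injective, with image $\Hom_{A\text{-}A}(E,B^*)=(B\otimes_{A^e}E)^*$. So that map is onto, and has the same kernel as $\Wb\otimes E\to B\otimes_{A^e}E$.
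\end{proof}

For $E=A\otimes A$ the corollary gives $\VV(A\otimes A)\cong B$. This is \cite[Proposition 6.2.1]{DGT}, from which the proof in \cite{DGK1} starts.

\end{document}
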